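\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\def\g{\mathfrak g}\def\h{\mathfrak h}\def\n{\mathfrak n}\def\q{\mathfrak q}
\def\p{\mathfrak p}\def\s{\mathfrak s}\def\m{\mathfrak m}\def\bb{\mathfrak b}
\def\aff{\mathfrak{aff}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\H{\mathbb H}\def\K{\mathbb K}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\vt{\vartheta}
\def\ee{\mathrm e}\def\la{\langle}\def\ra{\rangle}
\def\ad{\operatorname{ad}}\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\SL{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Eight-dimensional hypercomplex solvmanifolds}
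\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the left invariant hypercomplex structures on $8$-dimensional simply connected solvable Lie groups admitting lattices. This was previously known for nilpotent groups and for almost abelian groups. There are five types, and for each of them we decide exactly when lattices exist. We show that the Obata holonomy of an $8$-dimensional hypercomplex solvmanifold lies in $\SL(2,\H)$ if and only if the solvmanifold is finitely covered by a hypercomplex nilmanifold, and that an HKT metric exists if and only if, in addition, the structure on this nilmanifold is abelian. The Obata holonomy algebra is $0$, $\R^2$ or $\mathfrak{sp}(1)\ltimes\H$, and all three occur.
\end{abstract}

\maketitle

\section{Introduction}

A hypercomplex structure on a manifold is an action of the quaternions $\H$ on the tangent bundle in which $i,j,k$ act by integrable complex structures. It is preserved by exactly one torsion-free connection, the Obata connection \cite{Ob}. Boyer \cite{Boy} listed the compact examples of dimension $4$. No such list is known in dimension $8$, and it is natural to begin with compact quotients of Lie groups.

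For nilmanifolds the $8$-dimensional problem was solved by Dotti and Fino \cite{DF}. Hypercomplex nilmanifolds of any dimension have Obata holonomy in $\SL(n,\H)$, and they carry an HKT metric exactly when the hypercomplex structure is abelian \cite{BDV}.

For solvmanifolds, the classification results concern almost abelian groups. Andrada and Barberis \cite{AB} described the hypercomplex almost abelian Lie algebras and proved that their Obata connection is flat. In dimension $8$ they found that only two non-abelian ones come from groups with lattices, the quotients being nilmanifolds or flat hyper-K\"ahler manifolds. They treated dimension $12$ in \cite{AB2}. Other solvable groups behave differently: Andrada and Tolcachier \cite{AT} found $8$-dimensional hypercomplex solvmanifolds whose holonomy does not lie in $\SL(2,\H)$.

In this article we remove the almost abelian hypothesis from the $8$-dimensional classification of \cite{AB}. Our main result, Theorem \ref{main}, lists all left invariant hypercomplex structures on $8$-dimensional simply connected solvable Lie groups with lattices. Several Lie algebras in the list come from known constructions (Remark \ref{known}); the new point is that the list is complete. We do not consider non-invariant structures, and we do not enumerate the lattices of a given group.

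The article is organized as follows. In \S\ref{prelim} we collect the tools. In \S\ref{triang} we prove that the existence of a lattice forces the Obata connection to be triangular (Theorem \ref{triangular}). The proof combines the whole $2$-sphere of complex structures with the Galois action on the eigenvalues of the lattice. In \S\ref{classif} we solve the Jacobi identity for triangular connections and settle the existence of lattices. In \S\ref{geom} we compute the Obata holonomy (Theorem \ref{holonomy}), which need not be solvable, and we characterize the $\SL(2,\H)$ and HKT solvmanifolds (Theorem \ref{SL-HKT}).

\section{Preliminaries}\label{prelim}

\subsection{Hypercomplex Lie algebras}

A hypercomplex structure $\{J_1,J_2,J_3\}$ makes a real Lie algebra $\g$ into a left $\H$-module. Its Obata connection is the bilinear map $(x,y)\mapsto\nabla_xy$ which is $\H$-linear in $y$ and satisfies $\nabla_xy-\nabla_yx=[x,y]$. Conversely, if a Lie bracket on an $\H$-module has this form, then $J_1,J_2,J_3$ are integrable. A \emph{rotation} of the structure replaces the action of each $q\in\H$ by that of $p^{-1}qp$, for a fixed $p\ne0$. It does not change $\nabla$.

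We regard $\C$ as $\R+\R i\subset\H$, and we identify $\R$-linear maps $\g\to\C$ with elements of $\g_\C^*$. We write $\g'=[\g,\g]$. A \emph{character} is an element of $\g_\C^*$ vanishing on $\g'$.

\begin{lemma}\label{sym}
A symmetric $\R$-bilinear map $S$ between left $\H$-modules which is $\H$-linear in one variable is zero. In particular, if $T\in\operatorname{End}_\R\H$ satisfies $yT(x)=xT(y)$ for all $x,y$, then $T=0$.
\end{lemma}

\begin{proof}
We have $ijS(x,y)=S(ix,jy)=jiS(x,y)$.
\end{proof}

Since $\H\otimes\C\cong\operatorname{End}\C^2$, we can write $\g_\C=E\otimes\C^2$, with $\H$ acting on the second factor. The subspaces
\[ \q_t=E\otimes t,\qquad t\in\mathbb P^1, \]
are the $(0,1)$-spaces of the complex structures in the sphere spanned by $J_1,J_2,J_3$. They are pairwise complementary subalgebras, and conjugation permutes them without fixed points. Thus a nonzero linear form vanishes on at most one $\q_t$, and on none if it is real. For a hypercomplex subalgebra or quotient $\h$ of $\g$, we denote the corresponding subspaces of $\h_\C$ by $\h_t$.

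We say \emph{generic $t$} for all $t$ outside a finite set. For a subspace $V\subset\g_\C$, let $\kappa(V)$ be the minimum of $\dim (V\cap\q_t)$, which is attained for generic $t$. For $V\subset\g_\C^*$ we define $\kappa(V)$ in the same way, using the annihilators $\q_t^\perp$. The following facts from Kronecker's theory of pencils hold in both cases.

\begin{lemma}\label{pencil}
\begin{enumerate}
\item[(i)] $2\kappa(V)\le\dim V$, and if equality holds then $V$ is $\H$-invariant.
\item[(ii)] Suppose that $V$ contains no nonzero $\H$-invariant subspace. Then $3\kappa(V)\le\dim V$. If moreover $\dim V=3$ and $\kappa(V)=1$, then $V$ lies in an $\H$-invariant subspace of dimension $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take four distinct generic points, represented by vectors $t_1,t_2,t_3=t_1+t_2,t_4$, and write $V\cap\q_{t_l}=E_l\otimes t_l$. The inequality in (i) is clear. In the case of equality, $V=(E_1\otimes t_1)\oplus (E_2\otimes t_2)$. Hence $E_3\subset E_1\cap E_2$, so $E_1=E_2$ and $V=E_1\otimes\C^2$.

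A relation $\sum_{l\le3}a_l\otimes t_l=0$ with $a_l\in E_l$ gives $a_1=a_2=-a_3$, so $a_1\otimes\C^2\subset V$. Under the hypothesis of (ii), the sum of the three spaces $E_l\otimes t_l$ is therefore direct. If $\dim V=3$ and $E_l=\C a_l\neq 0$, write $a_4\otimes t_4=\sum_{l\le3}c_la_l\otimes t_l$. Reducing modulo $t_4$ shows that $a_1,a_2,a_3$ are linearly dependent.
\end{proof}

An $\H$-invariant subspace stable under conjugation has dimension divisible by $4$. In particular, $\kappa(V)=0$ if $V$ is the complexification of a real plane.

We will use two known results.

\begin{theorem}\label{cited}
\begin{enumerate}
\item[(i)] \cite{Bar} A $4$-dimensional solvable hypercomplex Lie algebra is isomorphic to $\R^4$, to $\aff(\C)$, or to the solvable Lie algebra of $\R H^4$ or $\C H^2$. In the last three cases the nonzero roots are, respectively, $\{\lambda,\bar\lambda\}$, $\{\al,\al,\al\}$ and $\{\al,\al,2\al\}$, with $\re\lambda\ne0$ and $\al$ real.
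\item[(ii)] An $8$-dimensional nilpotent hypercomplex Lie algebra is at most $2$-step nilpotent \cite[Theorem 2.1]{DF}. Every $2$-step nilpotent hypercomplex Lie algebra satisfies $\H\g'\neq\g$ \cite[Theorem 5.4]{ABB}.
\end{enumerate}
\end{theorem}

\subsection{Solvmanifolds}

A solvmanifold is a quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice. We call it \emph{hypercomplex} when it carries the structure induced by a hypercomplex structure on $\g=\operatorname{Lie}(G)$.

Let $N$ be the nilradical of $G$. Its Lie algebra $\n$ is the common kernel of the roots of $\g$. By Mostow's theorem, $\Gamma\cap N$ is a lattice in $N$, and the image $L$ of $\Gamma$ in $G/N\cong\g/\n$ is a lattice. Moreover, $\log(\Gamma\cap N)$ spans an $\operatorname{Ad}\Gamma$-invariant lattice in $\n$, for which $\n'$ is a rational subspace. See \cite[Chapters II and III]{Rag}.

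Let $V$ be one of $\n$, $\n'$, $\n/\n'$, and let $x\in L$. The numbers $\ee^{\lambda(x)}$, for $\lambda$ a weight of $V$, are then the eigenvalues of an invertible integer matrix. This has the following consequences, which are used in the same spirit in \cite{AB,AB2}.
\begin{enumerate}
\item[(L1)] These numbers are algebraic units. The Galois conjugates of any one of them are again eigenvalues, with the same algebraic and geometric multiplicities. A unit of modulus $\neq1$ has conjugates on both sides of the unit circle. If all the eigenvalues have modulus $1$, they are roots of unity.
\item[(L2)] $\tr(\ad_y|_V)=0$ for all $y\in\g$. In particular, $\g$ is unimodular.
\end{enumerate}

\section{A triangular form for the Obata connection}\label{triang}

In this section $G$ is an $8$-dimensional simply connected solvable Lie group with a lattice, and $\g$ is hypercomplex. Given an $\H$-basis $\{e,f\}$ of $\g$, we write $x=x_1e+x_2f$.

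\begin{theorem}\label{triangular}
There are an $\H$-basis $\{e,f\}$, a character $\be:\g\to\C$ and $\R$-linear maps $\theta,\eta:\g\to\H$ such that
\begin{equation}\label{nabla}
\nabla_xy=y_1\be(x)\,e+\bigl(y_1\eta(x)+y_2\theta(x)\bigr)f,\qquad [x,y]=\nabla_xy-\nabla_yx .
\end{equation}
\end{theorem}

For a character $\be$, set
\[ Z_\be=\{\varphi\in\g_\C^*:\varphi([x,y])=\be(x)\varphi(y)-\be(y)\varphi(x)\text{ for all }x,y\}. \]

\begin{lemma}\label{omega}
If $Z_\be$ contains a nonzero $\H$-invariant subspace, then \eqref{nabla} holds with this $\be$, and $\H f$ is annihilated by a nonzero $\H$-invariant subspace of $Z_\be$.
\end{lemma}

\begin{proof}
Choose $\varphi\neq0$ in the given subspace with $\varphi\circ J_1=i\varphi$. The map $\omega=\varphi-j(\varphi\circ J_2):\g\to\H$ is $\H$-linear and satisfies
\begin{equation}\label{domega}
\omega([x,y])=\omega(y)\be(x)-\omega(x)\be(y).
\end{equation}
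Lemma \ref{sym} gives $\omega(\nabla_xy)=\omega(y)\be(x)$. Take $e,f$ with $\omega(e)=1$ and $\H f=\ker\omega$.
\end{proof}

The next proof is inspired by Salamon's construction of closed $(1,0)$-forms on nilpotent Lie algebras \cite{Sal}. Here it has to be carried out for all $t$ at once.

\begin{proof}[Proof of Theorem \ref{triangular}]
If $\g$ is nilpotent, Theorem \ref{cited}(ii) allows us to apply Lemma \ref{omega} with $\be=0$. We assume that $\g$ is not nilpotent and that no $Z_\be$ contains a nonzero $\H$-invariant subspace, and we derive a contradiction.

Let $r=\dim\g/\n$. Decompose $U=(\n/\n')_\C=\bigoplus U_\be$ into generalized weight spaces for $\g/\n$. Every nonzero root of $\g$ is a sum of weights of $U$. For a weight $\be$ of $U$, let $h_\be\ge1$ be the dimension of the space of \emph{eigenforms}, that is, of those $\varphi\in U^*$ with $\varphi\circ\ad_x=\be(x)\varphi$ for all $x$. Elements of $Z_\be$ restrict to eigenforms on $\n_\C$. In the other direction, the definition of $Z_\be$ gives:
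\begin{enumerate}
\item[$(*)$] If $\s$ is a subalgebra with $\s+\n_\C=\g_\C$, and an eigenform vanishes on $\s\cap\n_\C$, then its extension by zero on $\s$ belongs to $Z_\be$.
\end{enumerate}
Put $\p_t=\q_t\cap\n_\C$, and let $W_t$ be its image in $U$. From now on $t$ is generic. The weights then have distinct restrictions to $\q_t$, so $W_t=\bigoplus(W_t\cap U_\be)$. Write $d_\be=\dim(W_t\cap U_\be)$.

\smallskip
\noindent\textsl{Step 1. Let $\be$ be a weight, and assume that $\be\ne0$ or $r=1$. Then}
\begin{equation}\label{count}
\dim Z_\be=h_\be+1,\qquad d_\be\ge1,\qquad\text{\textsl{and}}\quad h_\be\le2\ \text{ \textsl{if} }\ d_\be=1 .
\end{equation}
Every eigenform extends to $Z_\be$ by $(*)$: take for $\s$ a Cartan subalgebra if $\be\neq0$, and a line if $r=1$. The elements of $Z_\be$ which vanish on $\n$ form a line, since they satisfy $\be\wedge\varphi=0$. This gives the first formula.

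By Lemma \ref{pencil}(ii), the restrictions to $\q_t$ of the elements of $Z_\be$ form a space of dimension at least $\frac23(h_\be+1)$. As above, those which vanish on $\p_t\supset\q_t'$ form at most a line. The restrictions to $\p_t$ factor through $W_t\cap U_\be$. Hence $d_\be\ge\frac23(h_\be+1)-1$, and \eqref{count} follows.

\smallskip
\noindent\textsl{Step 2. We have $r=1$.}
The set of weights is stable under conjugation, so by (L2) there are at least two nonzero weights. If there are exactly two, then (L2) shows that they are either purely imaginary and opposite, or real and proportional. In both cases $r=1$. On the other hand, if $r\ge2$, a real plane in $\n^\perp$ restricts injectively to $\q_t$. Then $\dim\p_t\le2$, and by \eqref{count} there are only two nonzero weights. This is a contradiction.

Thus $\n=\ker\al$ for a real form $\al$, all weights are multiples of $\al$, and $\dim\p_t=3$. By \eqref{count} we are in one of two cases.
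\begin{enumerate}
\item[(a)] There are three weights, each with $d_\be=1$.
\item[(b)] There are two weights, both nonzero, and one of them has $d_\be=1$.
\end{enumerate}
In case (b) the weights are of the form $\pm\ga$, with $\dim U_\ga=\dim U_{-\ga}$ and $h_\ga=h_{-\ga}$. This follows by conjugation if they are imaginary, and from (L1) if they are real. So in both cases $h_\be\le2$ for every weight.

\smallskip
\noindent\textsl{Step 3. There is a real weight $\delta$ such that $U^0=\bigoplus_{\be\ne\delta}U_\be$ has dimension $2$ and lies in $W_t$. Moreover, $\p_t$ is abelian.}
Call a weight $\be$ \emph{exceptional} if $\kappa(Z_\be)\ge1$. If $\be$ is not exceptional, then $U_\be\subset W_t$. Indeed, $\q_t+\n_\C=\g_\C$, so $W_t$ is a submodule of $U$. If it did not contain $U_\be$, some nonzero eigenform of weight $\be$ would vanish on it, and $(*)$ would give $Z_\be\cap\q_t^\perp\neq0$. Since $\p_t$ is a proper subalgebra of the nilpotent algebra $\n_\C$, we have $W_t\neq U$. So there is an exceptional weight.

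If $\be$ is exceptional, Lemma \ref{pencil}(ii) gives $h_\be=2$, and the $3$-dimensional space $Z_\be$ lies in an $\H$-invariant space of dimension $4$. As $\al\in Z_\be$, the latter is the complexification of $\H\al$. For two exceptional weights $\be\ne\tilde\be$ we would get $\dim (Z_\be\cap Z_{\tilde\be})\ge2$. But the elements of this intersection satisfy $(\be-\tilde\be)\wedge\varphi=0$, so they are multiples of $\al$. Hence there is exactly one exceptional weight $\delta$, and it is real by uniqueness.

We have shown that $U^0\subset W_t$. In case (a) it is clear that $\dim U^0=2$. In case (b) we have $\dim U^0=\dim U_\delta\ge h_\delta=2$, while $\dim U^0+d_\delta\le3$. In both cases $\dim U^0=2$ and $\dim W_t=3$. Therefore $\p_t\cap\n'_\C=0$, and $\p_t$ is abelian.

\smallskip
\noindent\textsl{Step 4. Conclusion.}
The generic $\p_t$ span $\n_\C$. Otherwise, by Lemma \ref{pencil}(i), their span would be a $6$-dimensional $\H$-invariant subspace stable under conjugation. So the generic $W_t$ span $U$. Consider the graded Lie algebra associated with the lower central series of $\n_\C$, which is generated by $U$. By Step 3, $U^0$ commutes there with every generic $W_t$, so it is central. It follows that every weight of $\n'$ has the form $l\delta$ with $l\ge2$.

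If $\delta\ne0$, then (L2) gives $\n'=0$. So $\delta$ has multiplicity $5$ in the $7$-dimensional space $\n$, which contradicts (L1).

If $\delta=0$, then $\g$ has only two nonzero roots $\pm\ga$, both simple. The root spaces with respect to a Cartan subalgebra give an ideal $\mathfrak i=\g_\ga+\g_{-\ga}+[\g_\ga,\g_{-\ga}]$ of $\g_\C$, with $\dim\mathfrak i\le3$ and nilpotent quotient. Since $U^0\subset W_t$, both $\ga$ and $-\ga$ restrict to nonzero roots of $\q_t$. Hence $\dim(\q_t\cap\mathfrak i)\ge2$, contradicting Lemma \ref{pencil}(i).
\end{proof}

\section{Classification and existence of lattices}\label{classif}

We write $x_1=z+jw$ with $z,w\in\C$, and we define $P:\H\to\C$ by $P(z+jw)=z$. Consider the brackets \eqref{nabla} on $\H e\oplus\H f$ given by Table \ref{tabla}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
Type & $\be(x)$ & $\theta(x)$ & $\eta(x)$\\ \hline
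I & $0$ & $0$ & $\eta_0(x_1)$\\
II & $i\re x_2$ & $0$ & $c\,\bar x_1+i\,\bar x_1v$\\
III & $z$ & $-\frac12\re z+i\vt(z)$ & $0$\\
IV & $z$ & $i\vt(z)$ & $P(x_2)+c_1z+c_2\bar z+c_3w+jc_4\bar w$\\
V & $\re x_1$ & $-\frac12x_1$ & $-\frac12\bar x_2$\\ \hline
\end{tabular}
\medskip
\caption{Here $\eta_0\in\operatorname{End}_\R\H$, $c\in\R$, $v\in\im\H$, and $\vt:\C\to\R$ is $\R$-linear. The constants $c_1,\dots,c_4\in\C$ are zero unless $\vt=0$.}\label{tabla}
\end{table}

\begin{theorem}\label{main}
Each row of Table \ref{tabla} defines a hypercomplex solvable Lie algebra. An $8$-dimensional simply connected solvable Lie group with a left invariant hypercomplex structure admits a lattice if and only if, after a rotation, its hypercomplex Lie algebra is isomorphic to one in the table, subject to the following conditions.
\begin{enumerate}
\item[(A)] In type {\rm III}: $\vt(i)\in\Q$, and there is a cubic algebraic unit $u>1$ which has $u^{-1/2}\ee^{i\vt(1)\log u}$ as a non-real conjugate.
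\item[(B)] In type {\rm IV}: $\vt(i)\in\Q$, and there is $\zeta\in\C$ with $\re\zeta\ne0$ and $\vt(\zeta)\in2\pi\Z$ such that $2\cosh\zeta$ is an algebraic integer lying in an imaginary quadratic field.
\end{enumerate}
\end{theorem}

Condition (A) can be met with any cubic unit $u>1$ having non-real conjugates. Condition (B) holds, for instance, when $\vt=0$.

We first describe the Lie algebras, which also verifies the Jacobi identity. Let $\la\cdot,\cdot\ra$ be the standard inner product on $\H$.
\begin{enumerate}
\item[I.] The subspace $\H f$ is central and contains $\g'$.
\item[II.] $\g=\R f\ltimes\n$, where $\n=\H e\oplus(\im\H)f$ is at most $2$-step nilpotent. The nonzero brackets are
\[ [f,xe]=xi\,e,\qquad [xe,ye]=-2\bigl(c\im(x\bar y)+\re(xi\bar y)\,v\bigr)f . \]
\item[III.] $\g=\C\ltimes(\C\oplus\H)$, where $z$ acts on the abelian nilradical by $(w,y)\mapsto(wz,y\theta(z))$.
\item[IV.] If all $c_l$ vanish, then $\g=\C\ltimes\n$, where $\n$ is the complex Heisenberg algebra. With $\C$ acting on coordinates from the right, $\n$ has basis $je,f,jf$ with $[je,f]=-jf$, and $z$ acts by $\operatorname{diag}(z,\,i\vt(z)-z,\,i\vt(z))$. We will see below that the $c_l$ do not affect the Jacobi identity or the isomorphism class of the Lie algebra.
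\item[V.] $\g=\R e\ltimes\n$, where $\n$ is the $7$-dimensional Heisenberg algebra. For $q,q'\in\im\H$,
\[ [e,qe]=qe,\qquad [e,qf]=-qf,\qquad [qe,q'f]=\la q,q'\ra f . \]
\end{enumerate}
The roots and the nilradical show that the five types are mutually exclusive. Within one type, different parameters may give isomorphic structures.

\begin{remark}\label{known}
Type I is the class studied in \cite{DF}. The algebras $\g_3$ and $\g_5$ of \cite{AB} are type I with $\eta_0=\re$ and type II with $c=v=0$. Type III is an instance of the semidirect product construction of Barberis and Fino \cite{BF}. Type IV with $\vt=0$ is the complex Lie algebra used in \cite{AT}, where the hypercomplex structure comes from the construction of Andrada and Salamon \cite{AS}. Type V is the cotangent algebra of the solvable algebra of $\R H^4$; cotangent bundles of $4$-dimensional hypercomplex Lie groups were studied by Fino \cite{Fi}.
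\end{remark}

When $\be$ is a character, the curvature of \eqref{nabla} is $R(x,x')y=\bigl(y_1F(x,x')+y_2\Theta(x,x')\bigr)f$, where
\begin{equation}\label{curv}
\begin{split}
F(x,x')&=\be(x')\eta(x)-\be(x)\eta(x')+\eta(x')\theta(x)-\eta(x)\theta(x')-\eta([x,x']),\\
\Theta(x,x')&=\theta(x')\theta(x)-\theta(x)\theta(x')-\theta([x,x']).
\end{split}
\end{equation}
The Jacobi identity is equivalent to the vanishing of the cyclic sum of $R(x,x')x''$.

\subsection{Reduction to the five types}

Assume that $G$ has a lattice. Fix a triangular form \eqref{nabla}, and set $\h=\H f$ and $\omega(x)=x_1$. By \eqref{domega}, $\h$ is a hypercomplex subalgebra.

\begin{lemma}\label{ideal}
Either $\g$ is of type {\rm II}, or the triangular form can be chosen with $\be(\h)=0$.
\end{lemma}

\begin{proof}
Suppose that $\be(\h)\ne0$. An element $x\in\h$ acts on $\g/\h=\H$ by right multiplication by $\be(x)$. So $\g=\h+\g'$, and the roots of $\g$, restricted to $\h$, are those of $\h$ together with $\be,\be,\bar\be,\bar\be$.

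If $\h$ is one of the last two algebras in Theorem \ref{cited}(i), unimodularity makes $\re\be$ a negative multiple of $\al$. Take $x\in L$ with $\al(x)>0$. Then some eigenvalue of modulus $>1$ has odd multiplicity, while all those of modulus $<1$ have even multiplicity. This contradicts (L1).

So either $\h$ is abelian and $\re\be=0$, or $\h\cong\aff(\C)$ and $\re\be=-\frac12\re\lambda$. In neither case is $\be$ a root of $\h$. The weight spaces of $\be$ and $\bar\be$ for a Cartan subalgebra of $\h$ therefore give a real complement $\m$ of $\h$. We have $[\h,\m]\subset\m$. This is clear in the first case, and in the second the real parts of the weights show that $\m$ is an ideal.

For generic $t$, choose $x\in\h_t$ such that $\ad_x$ has disjoint spectra on $\h_\C$ and $\m_\C$. Since $\ad_x$ preserves $\q_t$, we obtain $\q_t=\h_t\oplus(\q_t\cap\m_\C)$. By Lemma \ref{pencil}(i), $\m$ is $\H$-invariant.

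Suppose that $\bb=\g/\m\cong\aff(\C)$. For generic $t$ we have $\bb_t\cap\bb'_\C=0$, so $\bb_t$ is abelian. The space $Z_\lambda$ of $\bb$ has dimension $2$, and its elements restrict to multiples of $\lambda$ on $\bb_t$. Hence $\kappa(Z_\lambda)=1$, and $Z_\lambda$ is $\H$-invariant. Pulling it back to $\g$ and applying Lemma \ref{omega}, we get a triangular form with $\H f=\m$, on which $\lambda$ vanishes.

Suppose that $\h$ is abelian. Choose $e\in\m$. As $\m\subset\g'$, we have $\be(\m)=0$, and we may choose $f$ so that $\be(x)=i\re x_2$. Lemma \ref{sym} gives $\theta(\h)=0$. The inclusion $[\h,\m]\subset\m$ says that $y\theta(xe)=x\eta(yf)$ for all $x,y\in\H$. Putting $x=1$ or $y=1$, we get $\theta(xe)=xa$ and $\eta(yf)=ya$ for a constant $a$. Then $yxa=xya$, so $a=0$.

Now $[xe,ye]=(y\eta(xe)-x\eta(ye))f$. Since $\ad_f$ is a derivation, Lemma \ref{sym} applies to $x\mapsto\eta(xie)+i\eta(xe)$, so this map vanishes. Hence $\eta(xe)=\bar xc+i\bar xv$ with $c,v\in\H$, and
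\[ [xe,ye]=-2\bigl(\im(x\bar y)\,c+\re(xi\bar y)\,v\bigr)f . \]
The real part of the coefficient vanishes because $\be$ is a character. The three components of $\im(x\bar y)$ and the form $\re(xi\bar y)$ are linearly independent, so $c\in\R$ and $v\in\im\H$.
\end{proof}

From now on $\be(\h)=0$. Then $\h$ is an ideal, hence unimodular, hence abelian by Theorem \ref{cited}(i). Lemma \ref{sym} gives $\theta(\h)=0$. We identify both $\bb=\g/\h$ and $\h$ with $\H$, and we put $\eta_0(x)=\eta(xe)$ and $\psi(y)=\eta(yf)$. The bracket of $\bb$ is $[x,x']=x'\be(x)-x\be(x')$, and $\bb$ acts on $\h$ by
\begin{equation}\label{rho}
\rho(x)y=y\theta(x)-x\psi(y).
\end{equation}
Replacing $f$ by $pf$ changes $\theta$ to $p\theta p^{-1}$ and $\psi(y)$ to $\psi(yp)p^{-1}$. Replacing $e$ by $e+pf$ preserves $\be,\theta,\psi$, and changes $\eta_0(x)$ to
\begin{equation}\label{gauge}
\eta_0(x)+\psi(xp)+p\theta(x)-\be(x)p .
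\end{equation}

\begin{lemma}
After a rotation and a change of $e$, we have $\be=0$, $\be=\re$ or $\be=P$.
\end{lemma}

\begin{proof}
As $\be$ is a character, $\be(x'\be(x))=\be(x\be(x'))$. In particular, $\ker\be$ is stable under right multiplication by the values of $\be$. If $\be$ has real rank $1$, then $\dim\ker\be=3$, so $\be$ is real. Replacing $e$ by a quaternionic multiple gives $\be=\re$.

If $\be$ has real rank $2$, choose $x_0$ with $\be(x_0)=1$. Then $\be(x_0z)=z$ for all $z\in\C$, so $\be$ is right $\C$-linear. Hence $\be(x)=P(px)$ for some $p\neq0$. Rotate by $p$ and replace $\omega$ by $p\omega$ in \eqref{domega}.
\end{proof}

\begin{lemma}
If $\be=\re$, then $\g$ is of type {\rm V}.
\end{lemma}

\begin{proof}
All roots are multiples of $\be$, and $\be$ occurs three times on $\bb$. By (L1), three weights of $\rho$ have real part $-\be$. By unimodularity and conjugation, the fourth weight is zero. Choose $f$ spanning $\ker\rho(1)$. For $q\in\im\H$ we have $[\rho(1),\rho(q)]=\rho(q)$, so $\rho(q)$ kills $f$ and takes values in $\R f$.

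Putting $y=1$ in \eqref{rho}, we find $\theta(x)=xa$ with $a=\psi(1)$. For imaginary $q$ we have $yq=q\bar y+2\re(yq)$, and so
\[ q\bigl(\bar ya-\psi(y)\bigr)+2\re(yq)\,a\in\R . \]
There are two independent imaginary $q$ with $\re(yq)=0$. It follows that $\psi(y)=\bar ya$, and then that $a\in\R$. Thus $\rho(1)y=2a\im y$, which forces $a=-\frac12$. In particular, $\rho(q)y=\la q,y\ra$.

It remains to arrange that $\eta_0=0$. The eigenvalues of $\ad_e$ on $\n$ are $\pm1$ and $0$, the last one on the central line $\R f$. Hence $\n'\subset\R f$, and $q'\eta_0(q)-q\eta_0(q')$ is real for all $q,q'\in\im\H$. Write $\eta_0(q)=\la b,q\ra+Mq$ with $b\in\im\H$ and $M\in\operatorname{End}_\R(\im\H)$. With $\nu=q\times q'$, the imaginary part of that expression is
\[ \nu\times b-(\tr M)\nu+M^{T}\nu . \]
Its vanishing gives $\tr M=0$ and $Mq=-b\times q$, that is, $\eta_0(q)=-bq$.

By \eqref{gauge}, an imaginary $p$ changes $\eta_0(q)$ by $-pq$. A real $p$ leaves $\eta_0(q)$ unchanged and changes $\eta_0(1)$ by $-2p$. So we may assume that $\eta_0(\im\H)=0$ and that $s=\eta_0(1)$ is imaginary. Then $[e,qe]=qe+qs\,f$ and $[qe,q'e]=0$. The Jacobi identity for $e,qe,q'e$ reads $2\la q,q'\times s\ra=0$, so $s=0$.
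\end{proof}

In the remaining cases the bracket of $\bb$ is either zero or $j\Omega$, where $\Omega=z\wedge w$. The form $\Omega$ is invariant under left multiplication by unit quaternions, so every $\bb_t$ is abelian.

\begin{lemma}\label{psi}
Let $\be=0$ or $\be=P$. After a change of $f$, $\theta$ is a $\C$-valued character of $\bb$. Moreover, either $\psi=0$, or $\be=\psi=P$.
\end{lemma}

\begin{proof}
For $x\in\bb_t$, the term $x\psi(y)$ in the complexification of \eqref{rho} lies in $\h_t$. Therefore
\begin{equation}\label{quot}
x\in\bb_t\ \text{ acts on }\ \h_\C/\h_t\ \text{ by right multiplication by }\theta(x).
\end{equation}
Since $\H\otimes\C$ acts faithfully on this quotient, the $2$-form $[\theta(x),\theta(x')]$ vanishes on every $\bb_t$. So it is invariant under $J_1,J_2,J_3$. Writing $\theta_0,\dots,\theta_3$ for the values of $\theta$ at $1,i,j,k$, we get $[\theta_0,\theta_a]=-[\theta_b,\theta_c]$ for cyclic permutations $(a,b,c)$ of $(1,2,3)$. By the Jacobi identity in $\H$,
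\[ \sum_a\bigl|[\theta_0,\theta_a]\bigr|^2=-\Bigl\la\theta_0,\sum_{\rm cyclic}[\theta_a,[\theta_b,\theta_c]]\Bigr\ra=0 . \]
Thus the values of $\theta$ commute, and we may assume that they lie in $\C$. By \eqref{quot}, $\theta$ agrees on each $\bb_t$ with some weight of $\rho$. The same weight occurs for two values of $t$, so $\theta$ is a weight, hence a character.

The identity $[\rho(x),\rho(x')]y=\rho([x,x'])y$ now reads $x'T(x)=xT(x')$, where $T(x)=\psi(\rho(x)y)-\psi(y)\theta(x)+\be(x)\psi(y)$. By Lemma \ref{sym},
\begin{equation}\label{star}
\psi(y\theta(x))-\psi(x\psi(y))=\psi(y)\theta(x)-\be(x)\psi(y).
\end{equation}
Assume that $\psi\ne0$, and let $K=\ker\psi$. By \eqref{star}, $K\theta(x)\subset K$ for all $x$.

Let $\be=0$. Then \eqref{star} gives $x\psi(y)\in K$ whenever $\theta(x)$ is real, so $\dim K=3$. This forces $\theta$ to be real-valued, and then $K=\H$, a contradiction.

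Let $\be=P$. For $x\in\bb'=j\C$, equation \eqref{star} gives $x\psi(y)\in K$. Change $f$ so that $1$ is a value of $\psi$; then $j\C\subset K$. Since $j\C+j\C p=\H$ for $p\notin\C$, both $\psi$ and the new $\theta$ are $\C$-valued. Write $\psi(y)=Ay+B\bar y$ for $y\in\C$. For $x,y\in\C$, the terms of \eqref{star} which are $\C$-linear in $y$ give $A^2x+|B|^2\bar x=Ax$. Hence $B=0$ and $A=1$.
\end{proof}

If $\be=\theta=\psi=0$, we have type I. By Lemma \ref{psi} and unimodularity, the other possibilities are:
\begin{enumerate}
\item[(a)] $\be=\psi=0$, and $\theta\neq0$ is purely imaginary;
\item[(b)] $\be=P$, $\psi=0$ and $\theta=-\frac12\re z+i\vt(z)$;
\item[(c)] $\be=\psi=P$ and $\theta=i\vt(z)$, with $\vt\ne0$;
\item[(d)] $\be=\psi=P$ and $\theta=0$.
\end{enumerate}

\begin{lemma}
In cases {\rm(a)}, {\rm(b)} and {\rm(c)} we can choose $e$ so that $\eta_0=0$.
\end{lemma}

\begin{proof}
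In these cases no weight of $\rho$ is a root of $\bb$ or a sum of two roots of $\bb$. So the root spaces of $\g$ for the roots $0,\be,\bar\be$ give a real subalgebra $\s\cong\bb$ complementary to $\h$.

We claim that $\theta$ does not vanish on any $\bb_t$. This is clear when $\theta$ is purely imaginary. In case (b), such a vanishing would mean that $\theta$ is complex linear for one of the complex structures of the sphere. That structure would preserve $\ker\theta=j\C$, so it would be $\pm J_1$. Then $\theta$ would be $-z/2$ or $-\bar z/2$, and $\vt(1)=0$. But the Lie algebra $\g=\s\ltimes\h$ is of type III, so (A) holds by Proposition \ref{lattices} below, whose proof involves only the Lie algebra. Since (A) implies $\vt(1)\neq0$, the claim follows.

Identify $\s$ with $\bb$. There is a linear map $\sigma_t:\bb_t\to\h_\C/\h_t$ such that
\[ \q_t=\{x+y:\ x\in\bb_t,\ y\in\h_\C,\ y+\h_t=\sigma_t(x)\}. \]
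It is a $1$-cocycle, because $\q_t$ is a subalgebra. By \eqref{quot}, the abelian algebra $\bb_t$ acts on $\h_\C/\h_t$ with the nonzero weights $\theta,\bar\theta$. Hence $\sigma_t(x)=\rho(x)\xi(t)$ for a unique $\xi(t)\in\h_\C/\h_t$, which depends holomorphically on $t\in\mathbb P^1$.

The spaces $\h_\C/\h_t$ form the bundle $\mathcal O(1)^{\oplus2}$, whose space of sections is $\h_\C$. So $\xi(t)$ is induced by a single vector $\xi\in\h_\C$, which is real by uniqueness. The subalgebra $\{x+\rho(x)\xi:x\in\s\}$ is complementary to $\h$, and its complexification meets each $\q_t$ in dimension $2$. It is therefore $\H$-invariant. Choosing $e$ in it, we get $x'\eta_0(x)=x\eta_0(x')$, so $\eta_0=0$.
\end{proof}

Cases (b) and (c) thus give types III and IV. Case (a) gives type II with $c=v=0$, after exchanging $e$ and $f$ and rescaling.

Finally, consider case (d). Here $\Theta=0$, and by \eqref{star} the form $F$ vanishes when one of its arguments lies in $\h$. Write $\eta_0=a+jb$, where
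\[ a=a_1z+a_2w+a_3\bar z+a_4\bar w,\qquad b=b_1z+b_2w+b_3\bar z+b_4\bar w . \]
On $\H e$, formula \eqref{curv} gives $F=b\wedge\bar w+j\,b\wedge\bar z-\eta_0(j\Omega)=F_1+jF_2$, with
\begin{align*}
F_1&=b_1\,z\wedge\bar w+b_2\,w\wedge\bar w-a_2\Omega+(b_3-a_4)\bar\Omega,\\
F_2&=b_1\,z\wedge\bar z+b_2\,w\wedge\bar z-b_2\Omega-2b_4\bar\Omega .
\end{align*}
The Jacobi identity is $(z+jw)\wedge F=0$, that is, $z\wedge F_1=\bar w\wedge F_2$ and $w\wedge F_1=-\bar z\wedge F_2$. These equations hold if and only if $b_1=b_2=0$ and $b_3=a_4$. Taking $p=ja_4$ in \eqref{gauge}, we can make $a_4=b_3=0$. This is type IV with $\vt=0$, and
\begin{equation}\label{FIV}
F=-\Omega\,(c_3+2jc_4).
\end{equation}

The Lie algebra so obtained is the extension of $\bb$ by $\h$ with cocycle $C(x,x')=x'\eta_0(x)-x\eta_0(x')$. The element $1\in\bb$ acts with weights $0,1$ on $\C,j\C\subset\bb$, and with weights $-1,0$ on $\C,j\C\subset\h$. It acts trivially on $H^2(\bb,\h)$, so $C$ is cohomologous to its component of weight zero, which is a map $\Lambda^2_\R\C\to j\C$. This component vanishes, because $\eta_0(\C)\subset\C$. So the Lie algebra does not depend on the $c_l$.

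\subsection{Existence of lattices}

The next result completes the proof of Theorem \ref{main}.

\begin{proposition}\label{lattices}
The simply connected groups of types {\rm I}, {\rm II} and {\rm V} admit lattices. Those of type {\rm III} admit lattices if and only if {\rm(A)} holds, and those of type {\rm IV} if and only if {\rm(B)} holds.
\end{proposition}

\begin{proof}
\textsl{Types I and II.} In both cases $\n$ is a central extension of $\R^4$. It is determined by its dimension and a subspace of $\Lambda^2(\R^4)^*\cong\R^{3,3}$. By Witt's theorem, any such subspace is equivalent under $\operatorname O(3,3)$ to a rational one. Every component of $\operatorname O(3,3)$ contains rational matrices, and $\SL(4,\R)$ maps onto the identity component. So $\n$ has a rational basis, and $N$ has a lattice by Malcev's criterion \cite[Chapter II]{Rag}. In type II, take the product of this lattice with the central subgroup $\exp(2\pi\Z f)$.

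\smallskip
\textsl{Type V.} Choose $s>0$ with $2\cosh s=3$. The matrix $\operatorname{diag}(\ee^s,\ee^{-s})$ is conjugate in $\SL(2,\R)$ to an integer matrix. The automorphism $\exp(s\ad_e)$ acts on $\n/\n'$ by three copies of it, so it preserves a lattice $\Gamma_N$ in $N$. Then $s\Z\ltimes\Gamma_N$ is a lattice in $G$.

\smallskip
\textsl{Type III.} Suppose that there is a lattice, and let $z\in L\subset\C$ with $\re z>0$. The eigenvalues of modulus $<1$ are $\ee^{\theta(z)}$ and its complex conjugate, each taken twice. Those of modulus $>1$ are $\ee^z$ and $\ee^{\bar z}$. By (L1), $\ee^z$ is real and $\ee^{\theta(z)}$ is not, and they are conjugate cubic units.

Thus $\im L\subset\pi\Z$, so $L$ contains a real number $\log u>0$, and $u$ is as in (A). The $u$-eigenspace is defined over $\Q(u)$, and each $z\in L$ acts on it by the scalar $\ee^z$. So $\ee^z$ is a unit of $\Q(u)$. The unit group has rank $1$, hence $L$ contains $2\pi i\ell$ for some integer $\ell\neq0$. By (L1), $\ee^{2\pi i\ell\vt(i)}$ is a root of unity, so $\vt(i)\in\Q$.

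Conversely, assume (A), and take an integer $\ell\geq1$ with $\ell\vt(i)\in\Z$. Then $2\pi i\ell$ acts trivially on $N=\R^6$. The element $\log u$ acts by a matrix conjugate to two copies of the companion matrix of the minimal polynomial of $u$. This gives a lattice $(\Z\log u+2\pi i\ell\Z)\ltimes\Z^6$.

\smallskip
\textsl{Type IV.} Suppose that there is a lattice. The bracket on $\n/\n'=\C^2$ is a complex symplectic form. The real endomorphisms $T$ of $\n/\n'$ with $[Tx,y]=[x,Ty]$ are therefore exactly the complex scalars. These equations are rational, so the rational solutions form an imaginary quadratic field $\K$, and the rational points of $\n/\n'$ form a plane over $\K$.

Each $z\in L$ acts $\K$-linearly on this plane, with eigenvalues $\ee^z$ and $\ee^{i\vt(z)-z}$. The determinant $\ee^{i\vt(z)}$ is a unit of $\K$, hence a root of unity. Passing to a subgroup of finite index, we may assume that $\vt(L)\subset2\pi\Z$. Then the trace $2\cosh z$ is an integer of $\K$. Fix $\zeta\in L$ with $\re\zeta\ne0$. The $\ee^\zeta$-eigenline is defined over $\K(\ee^\zeta)$, so every $\ee^z$ with $z\in L$ is a unit of this field. The field is totally imaginary of degree at most $4$, so its unit rank is at most $1$. Hence $L$ contains $2\pi i\ell$ for some integer $\ell\neq0$, and $\ell\vt(i)\in\Z$.

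Conversely, assume (B), and let $\mathcal O$ be the ring of integers of the quadratic field. Choose $\ell$ as before, so that $2\pi i\ell$ acts trivially on $N$. The element $\zeta$ acts trivially on $\n'$, and it acts on $\C^2$ by $\operatorname{diag}(\ee^\zeta,\ee^{-\zeta})$. This matrix is conjugate in $\SL(2,\C)$ to an element of $\SL(2,\mathcal O)$. In a suitable basis, $\zeta$ therefore preserves the lattice $\Gamma_N=\exp(\mathcal O^2\oplus\frac12\mathcal O)$ of $N$. Then $(\Z\zeta+2\pi i\ell\Z)\ltimes\Gamma_N$ is a lattice in $G$.
\end{proof}

\section{The Obata connection and HKT metrics}\label{geom}

Let $M=\Gamma\backslash G$ be an $8$-dimensional hypercomplex solvmanifold. In the almost abelian case the Obata connection is flat \cite{AB}. In general we have the following.

\begin{theorem}\label{holonomy}
The Obata connection of $M$ is flat except in two cases.
\begin{enumerate}
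\item[(i)] In type {\rm IV} with $(c_3,c_4)\ne(0,0)$, the holonomy algebra is abelian of dimension $2$.
\item[(ii)] In type {\rm V}, the holonomy algebra is $\mathfrak{sp}(1)\ltimes\H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The holonomy algebra is the smallest subspace which contains the operators $R(x,x')$ and is stable under brackets with all $\nabla_x$ \cite[Chapter X, \S4]{KN}. We write $(F,\Theta)$ for the operator $y\mapsto(y_1F+y_2\Theta)f$.

In types I--IV we have $\Theta=0$. In types I and III it is clear from \eqref{curv} that $F=0$. The same holds in type II, because $\eta(xie)=-i\eta(xe)$, and in type IV with $\vt\ne0$, by \eqref{star}. In type IV with $\vt=0$, formula \eqref{FIV} shows that the curvature operators span $\C(c_3+2jc_4)\times\{0\}$. Bracketing with $\nabla_x$ multiplies $F$ on the left by $\pm\be(x)$, so this space is the holonomy algebra.

In type V, \eqref{curv} gives $R(e,qe)=(0,q/2)$ for $q\in\im\H$, and $R(e,f)=(3/4,0)$. These operators generate the Lie algebra $\H\times\im\H\cong\mathfrak{sp}(1)\ltimes\H$. This algebra contains all the curvature operators and is normalized by every $\nabla_x$.
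\end{proof}

Recall that a hyperhermitian metric with K\"ahler forms $\omega_1,\omega_2,\omega_3$ is HKT if $\Phi=\omega_2+i\omega_3$ satisfies $\partial\Phi=0$ on $(M,J_1)$. A hypercomplex structure on $\g$ is abelian if $[J_lx,J_ly]=[x,y]$ for $l=1,2,3$. We use two facts. A hypercomplex solvmanifold with an HKT metric has an invariant one \cite{FG}. A hypercomplex nilmanifold has an HKT metric if and only if its hypercomplex structure is abelian \cite{BDV}.

\begin{theorem}\label{SL-HKT}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ is of type {\rm I} or {\rm II};
\item[(ii)] $M$ is finitely covered, as a hypercomplex manifold, by a hypercomplex nilmanifold;
\item[(iii)] the Obata holonomy group of $M$ lies in $\SL(2,\H)$.
\end{enumerate}
Moreover, $M$ admits an HKT metric if and only if it is finitely covered by a nilmanifold with an abelian hypercomplex structure.
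\end{theorem}

\begin{proof}
In type II we have $G=N\rtimes\R$. Let $G_0=N\times\R$. Its Lie algebra is obtained by replacing $\be$ with $0$, so it is of type I. Left translation by $(n,s)$ in $G$ is the composition of a left translation of $G_0$ with the automorphism $\exp(s\ad_f)$ of $G_0$. This automorphism is hypercomplex, since $\ad_f$ is $\H$-linear. Hence $G$ and $G_0$ are the same hypercomplex manifold. By (L1), $\Gamma$ has a subgroup of finite index on which $s\in2\pi\Z$, and this subgroup acts by left translations of $G_0$. So (i) implies (ii).

In types III--V some element of $\Gamma$ acts on the lattice of $\n$ with an eigenvalue of modulus $\ne1$. Thus $\Gamma$ is not virtually nilpotent, and (ii) fails.

Condition (iii) means that $M$ has a parallel volume form. The connection form of an invariant volume form is $-\tr\nabla_x=-4\re(\be+\theta)(x)$, so (iii) holds exactly when this $1$-form is exact on $M$. It is zero in types I and II. In types III--V it vanishes nowhere, so it cannot be exact on a compact manifold.

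Suppose now that $M$ is of type III, IV or V and has an HKT metric, which we may take to be invariant. Choose $t$ with $\q_t=\g^{1,0}$ for $J_1$. Then $\Phi$ is a $2$-cocycle on $\q_t$, and it is nonzero on the $2$-dimensional abelian ideal $\h_t$. Evaluating $d\Phi$ on $x\in\q_t$ and a basis of $\h_t$, we find that $\tr(\ad_x|_{\h_t})=0$. By \eqref{quot}, which holds in all three types, this trace is the value at $x$ of the real form $\tr\rho-2\re\theta$. That form equals $-\re z$, $-2\re z$ and $-2\re x_1$ in types III, IV and V, respectively. A nonzero real form does not vanish on $\q_t$, so we have a contradiction.

An HKT solvmanifold therefore satisfies (ii). The covering nilmanifold is HKT, so its hypercomplex structure is abelian. Conversely, suppose that $M$ is finitely covered by such a nilmanifold. We may assume that the covering is regular. The HKT condition is linear in the metric, so averaging an HKT metric over the deck group gives one on $M$.
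\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A. Andrada, M. L. Barberis, Hypercomplex almost abelian solvmanifolds, \textit{J. Geom. Anal.} \textbf{33} (2023); arXiv:2211.09889.

\bibitem{AB2} A. Andrada, M. L. Barberis, Applications of the quaternionic Jordan form to hypercomplex geometry, arXiv:2405.18656.

\bibitem{ABB} A. Andrada, M. L. Barberis, B. Brienza, Holonomy of the Obata connection on 2-step hypercomplex nilmanifolds, \textit{Bull. Lond. Math. Soc.}; arXiv:2508.07889.

\bibitem{AS} A. Andrada, S. Salamon, Complex product structures on Lie algebras, \textit{Forum Math.} \textbf{17} (2005), 261--295.

\bibitem{AT} A. Andrada, A. Tolcachier, On the canonical bundle of complex solvmanifolds and applications to hypercomplex geometry, \textit{Transform. Groups} \textbf{31} (2026), 1--33.

\bibitem{Bar} M. L. Barberis, Hypercomplex structures on four-dimensional Lie groups, \textit{Proc. Amer. Math. Soc.} \textbf{125} (1997), 1043--1054.

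\bibitem{BDV} M. L. Barberis, I. Dotti, M. Verbitsky, Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry, \textit{Math. Res. Lett.} \textbf{16} (2009), 331--347.

\bibitem{BF} M. L. Barberis, A. Fino, New HKT manifolds arising from quaternionic representations, \textit{Math. Z.} \textbf{267} (2011), 717--735.

\bibitem{Boy} C. P. Boyer, A note on hyper-Hermitian four-manifolds, \textit{Proc. Amer. Math. Soc.} \textbf{102} (1988), 157--164.

\bibitem{DF} I. Dotti, A. Fino, Hypercomplex eight-dimensional nilpotent Lie groups, \textit{J. Pure Appl. Algebra} \textbf{184} (2003), 41--57.

\bibitem{Fi} A. Fino, Cotangent bundles of 4-dimensional hypercomplex Lie groups, \textit{Manuscripta Math.} \textbf{109} (2002), 527--541.

\bibitem{FG} A. Fino, G. Grantcharov, Properties of manifolds with skew-symmetric torsion and special holonomy, \textit{Adv. Math.} \textbf{189} (2004), 439--450.

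\bibitem{KN} S. Kobayashi, K. Nomizu, \textit{Foundations of Differential Geometry, Vol. II}, Interscience, 1969.

\bibitem{Ob} M. Obata, Affine connections on manifolds with almost complex, quaternion or Hermitian structure, \textit{Japan. J. Math.} \textbf{26} (1956), 43--77.

\bibitem{Rag} M. S. Raghunathan, \textit{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{Sal} S. Salamon, Complex structures on nilpotent Lie algebras, \textit{J. Pure Appl. Algebra} \textbf{157} (2001), 311--333.

\end{thebibliography}

\end{document}
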